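# Linear perturbations of a magnetized Bianchi I model beyond the weak field limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study density perturbations in an expanding axisymmetric Bianchi I universe filled with a perfectly conducting fluid and a uniform magnetic field. The field and the shear are arbitrary, and the metric perturbations are retained. We reduce the problem to six unconstrained gauge invariant equations. For $p=w\rho$ with $0\le w<1$, we integrate their large scale limit by quadratures. Outside the horizon the dominant mode grows like $t/\sqrt{\ln t}$ for radiation, like $t$ for $1/3<w<1/2$, and like $t^{(5w-1)/(1+w)}$ for $w>1/2$. Inside the horizon we find the late time behaviour for every wave vector. In the radiation case any nonzero field makes generic sound waves grow like $(\ln t)^{1/4}$, whereas they are bounded in the FRW model. In the matter era we prove that the Newtonian magnetic Jeans exponents are the exact late time exponents of the relativistic equations.

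## 1 Introduction

Cosmic structures grew in a medium that was an excellent conductor for most of its history, so a primordial magnetic field would have taken part in their formation. A coherent field exerts pressure and tension on each perturbation, and it also makes the expansion anisotropic. The second effect is tightly bounded by the microwave background [1]. It is of the same order in the field as the first, however, and it accumulates with time.

Most studies keep a Friedmann–Robertson–Walker (FRW) background; see the review [2] and the later analyses [3,4]. The dependence of the Jeans instability on the direction of propagation was found in Newtonian theory in [5]. Tsagas and Maartens [6] wrote the covariant linear equations on a magnetized Bianchi I background and solved them for weak fields, under assumptions on the curvature terms.

The closest work to ours is that of Di Gioia and Montani [7], who solved the background and its perturbations to first order in $v_A^2=B^2/2\rho$. In the radiation era they found the super-horizon growing mode $t^{1-2v_A^2}$. In the matter era they truncated the equations at small scales and recovered [5].

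Here we remove the weak field assumption. This matters even for a field that starts weak. With radiation the expansion parameter is really $v_A^2\ln t$, and with a stiffer fluid $v_A^2$ grows to a finite value.

At large scales we find four exact integrals of the perturbation equations, and from them the growth law (28)–(29). The exponents of [7] are the first order expansions of these integrals. For $w>1/2$ a different mode, driven by flow along the field lines, becomes dominant.

At small scales we derive the amplitude law (36)–(37). It shows that the magnetized radiation model is linearly unstable, with an exponent that does not depend on the field strength. We also give a closed solution through horizon crossing for waves along the field on the self-similar background. Finally, we prove that the matter era exponents of [5,7] hold with no truncation.

Magnetosonic waves on particular power law backgrounds were discussed in [8–10]; of these, [9] neglects the metric perturbations and [10] uses local dispersion relations. A Newtonian gauge formalism for general Bianchi models appeared recently in [11]. To our knowledge, the growth laws for $w\geq1/3$ obtained below are new.

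Section 2 recalls the properties of the homogeneous models and section 3 lists the basic equations. We treat the background in section 4, perturb it in section 5 and remove the gauge freedom in section 6. Section 7 contains the solutions and their comparison with earlier work.

## 2 General properties of magnetized Bianchi I models

The classical solutions with a uniform field are due to Doroshkevich [12], Thorne [13] and Jacobs [14], and their qualitative dynamics was analysed in [15,16]. Magnetic tension slows the expansion along the field, while magnetic pressure speeds it up in the transverse plane.

The outcome depends on $w$. For $w<1/3$ the field soon becomes irrelevant. For $w>1/3$ the model approaches the anisotropic power law solution of [13,14]. Radiation is the borderline case, where $v_A^2$ decays only logarithmically [17,18]. These facts are known, and section 4 gives a short derivation in the form we need.

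That anisotropic expansion can amplify perturbations kinematically was pointed out in [19].

## 3 Basic equations

We set $8\pi G$ and the speed of light to one and use the signature $(-,+,+,+)$. The fluid is barotropic, with $h=\rho+p$ and $v_S^2=dp/d\rho$. In its rest frame the electric field vanishes and the magnetic field is $B^\mu=Be^\mu$, with $e^\mu$ a unit vector. Then [2]

$$T_{\mu\nu}=(h+B^2)u_\mu u_\nu+(p+\tfrac12B^2)g_{\mu\nu}-B_\mu B_\nu ,\tag{1}$$

$$u^\mu\partial_\mu\rho=-h\nabla_\mu u^\mu,\qquad u^\mu\partial_\mu\ln B=-\nabla_\mu u^\mu+e^\mu e^\nu\nabla_\mu u_\nu .\tag{2}$$

We use a foliation with lapse $N$, zero shift and extrinsic curvature $K_{ij}=\dot g_{ij}/2N$. With $D_i$ and $R_{ij}$ the connection and the Ricci tensor of the slices, the Einstein equations and momentum conservation are [20]

$$R+K^2-K^i{}_jK^j{}_i=2E,\tag{3a}$$

$$D_jK^j{}_i-D_iK=-J_i,\tag{3b}$$

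$$N^{-1}\dot K^i{}_j+KK^i{}_j+R^i{}_j-N^{-1}D^iD_jN=S^i{}_j+\tfrac12(E-S^l{}_l)\delta^i_j,\tag{3c}$$

$$N^{-1}\dot J_i+KJ_i+E\,D_i\ln N+N^{-1}D_j(NS^j{}_i)=0 .\tag{3d}$$

To first order in the fluid velocity $u_i$ we have $D_iB^i=0$ and

$$E=\rho+\tfrac12B^2,\quad J_i=(h+B^2)u_i-B_iB^ju_j,\quad S_{ij}=(p+\tfrac12B^2)g_{ij}-B_iB_j .\tag{4}$$

## 4 Background model

The metric is $\mathrm{diag}(-1,a^2,a^2,c^2)$ and the field lies along the 3 axis. We write

$$H_a=\dot a/a,\quad H_c=\dot c/c,\quad V=a^2c,\quad \theta=2H_a+H_c,\quad \Sigma=H_a-H_c .$$

Then $\dot\rho=-\theta h$, $B\propto a^{-2}$, and

$$H_a(H_a+2H_c)=\rho+\tfrac12B^2,\qquad 2\dot H_a+3H_a^2=\tfrac12B^2-p,\qquad \frac{d}{dt}(V\Sigma)=VB^2 .\tag{5}$$

We assume only that $\rho$, $B$ and $\theta$ are positive at a time $t_0>0$. Below, $f_1\sim f_2$ means that $f_1/f_2$ tends to a positive constant as $t\to\infty$, and $\epsilon$ denotes a small positive constant.

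By the first of (5), $H_a$ never vanishes and has the sign of $\theta$. Put $X=\rho/H_a^2$, $Y=B^2/2H_a^2$ and $w=p/\rho$. Then $\theta=H_a(3+X+Y)/2$ and $d(1/H_a)/dt=(3+wX-Y)/2$. With a prime for $d/d\ln a$,

$$X'=\tfrac12X\,[(1-w)(3-X)-(3+w)Y],\qquad Y'=Y\,[wX-1-Y].\tag{6}$$

For constant $0<w<1$ this is a Lotka–Volterra system, with the equilibrium

$$(X_*,Y_*)=\begin{cases}(3,0), & w\le1/3,\\[2pt] \dfrac{\big(2(3-w),\,(1-w)(3w-1)\big)}{(1+w)^2}, & w>1/3 .\end{cases}\tag{7}$$

Volterra's function $L=w(X-X_*\ln X)+\frac12(3+w)(Y-Y_*\ln Y)$ satisfies

$$L'\le-\tfrac12w(1-w)(X-X_*)^2-\tfrac12(3+w)(Y-Y_*)^2 .\tag{8}$$

Hence every solution is bounded and tends to (7). The model expands forever, and $tH_a$, $tH_c$, $t^2h$, $t^2B^2$, $t^2\dot H_a$ and $t^2\dot H_c$ converge. Since (6) is polynomial, repeated application of $t\,d/dt$ to these quantities gives bounded functions.

If $w<1/3$, then $Y$ decays as a power of $a$. So does $X-3$, because $1/X$ obeys a linear equation. Therefore

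$$a\sim c\sim t^{2/(3(1+w))},\qquad v_A\sim t/a^2 .\tag{9}$$

### 4.1 Radiation dominated universe

For $w=1/3$, equations (6) give $(1/XY)'=8/(3X)\to8/9$. We also have $v_A^2=Y/X$, $\rho\sim t^{-2}$ and $V\sim t^{3/2}$. It follows that

$$v_A^2=\frac{1+o(1)}{4\ln t},\qquad a\sim t^{1/2}(\ln t)^{1/4},\qquad c\sim t^{1/2}(\ln t)^{-1/2}.\tag{10}$$

The two expansion rates become equal, but $a/c$ diverges.

### 4.2 Fluids stiffer than radiation

We write $n=(1-w)/(1+w)$ throughout. For $w>1/3$ we have $0<n<1/2$, $a\sim t^{1/2}$, $c\sim t^n$, and

$$tH_a\to\tfrac12,\qquad tH_c\to n,\qquad t^2h\to\tfrac12+n,\qquad t^2B^2\to n(\tfrac12-n).\tag{11}$$

On the self-similar solution of [13,14] these limits are equalities.

### 4.3 Matter dominated universe

To include a sound speed consistently, we take a polytropic gas with rest mass density $m\propto1/V$:

$$p=\kappa m^\Gamma,\qquad \rho=m+\frac{p}{\Gamma-1},\qquad \frac43\le\Gamma\le2,\qquad\kappa\ge0 .$$

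Dust is the case $\kappa=0$. Equations (6) still hold, and $X$ is bounded. The function $w<1$ decays as a power of $a$, since $\theta\ge3H_a/2$. Thus $Y$ and $X-3$ decay as powers too. Using the last of (5) for the shear, we get

$$tH_a=\tfrac23+O(t^{-\epsilon}),\qquad t^2h=\tfrac43+O(t^{-\epsilon}),\qquad t\Sigma,\ v_A^2,\ v_S^2=O(t^{-2/3}).\tag{12}$$

## 5 Perturbed equations

By symmetry we can take the spatial dependence $e^{i(k_1x^1+k_3x^3)}$ with $k_1,k_3\ge0$. We define

$$k_\perp=k_1/a,\quad k_\parallel=k_3/c,\quad k^2=k_\perp^2+k_\parallel^2,\quad \mu=k_\parallel/k,\quad s=k_\perp/k ,$$

and call a mode oblique if $k_1k_3\ne0$. Perturbations that are odd under $x^2\to-x^2$ decouple and carry no density contrast, so we consider the even ones:

$$N=1+\phi,\quad \delta g_{11}=2a^2\psi_1,\quad \delta g_{22}=2a^2\psi_2,\quad \delta g_{33}=2c^2\psi_3,\quad \sigma=\frac{k_1k_3\,\delta g_{13}}{a^2c^2}.\tag{13}$$

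Our variables are

$$\Delta=\frac{\delta\rho}{h},\quad b=\frac{\delta B}{B},\quad U=\frac{\partial_1u_1}{a^2},\quad W=\frac{\partial_3u_3}{c^2},\quad A=\delta K^1{}_1+\delta K^2{}_2,\quad C=\delta K^3{}_3 .\tag{14}$$

Here $\delta K^1{}_1=\dot\psi_1-H_a\phi$, $\delta K^2{}_2=\dot\psi_2-H_a\phi$ and $C=\dot\psi_3-H_c\phi$.

We also use the sectional curvature $\mathcal K$ of the slices in the 12 plane and their Ricci curvature $\mathcal R=R^3{}_3$ along the field:

$$\mathcal K=k_\perp^2\psi_2,\qquad \mathcal R=k_\parallel^2(\psi_1+\psi_2)+k_\perp^2\psi_3-\sigma,\qquad R=2(\mathcal K+\mathcal R).\tag{15}$$

The conservation laws (2) become

$$\dot\Delta+\theta\phi+A+C+U+W=0,\qquad \dot b+2H_a\phi+A+U=0 .\tag{16}$$

The tension in (3d) contains the curvature $e^jD_je^i$ of the field lines, which is transverse. From $D_iB^i=0$ we have $D_ie^i=-e^i\partial_i\ln B$. The Ricci identity then gives $D_i(e^jD_je^i)=k_\parallel^2b+\mathcal R$ to first order. The transverse and longitudinal divergences of (3d) are therefore

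$$\frac{1}{a^2V}\frac{d}{dt}\big[a^2V(h+B^2)U\big]=k_\perp^2\big[hv_S^2\Delta+(h+B^2)\phi\big]+B^2(k^2b+\mathcal R),\tag{17a}$$

$$\frac{1}{c^2V}\frac{d}{dt}\big[c^2VhW\big]=k_\parallel^2h\,(v_S^2\Delta+\phi).\tag{17b}$$

The term $B^2\mathcal R$ is the magneto-curvature coupling discussed in [6].

Equation (3a), the 33 component of (3c), and the trace of (3c) combined with (3a) give respectively

$$\mathcal K+\mathcal R+(H_a+H_c)A+2H_aC=h\Delta+B^2b,\tag{18a}$$

$$\dot C+\theta C+H_c(A+C)+\mathcal R+(k_\parallel^2-\dot H_c)\phi=\tfrac12(1-v_S^2)h\Delta-B^2b,\tag{18b}$$

$$\dot A+\dot C+2H_aA+2H_cC+(k^2-\dot\theta)\phi=-\tfrac12(1+3v_S^2)h\Delta-B^2b .\tag{18c}$$

The two divergences of (3b) are

$$\tfrac12\dot\sigma+H_c\sigma+k_\perp^2(\Sigma\psi_3-\delta K^2{}_2-C)=(h+B^2)U,\tag{19a}$$

$$\tfrac12\dot\sigma+H_a\sigma-k_\parallel^2\,[\Sigma(\psi_1+\psi_2)+A]=hW .\tag{19b}$$

We now differentiate (15), remove $\dot\sigma$ with (19b), and remove $\delta K^2{}_2$ with the difference of (19a) and (19b). The metric potentials drop out:

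$$\dot{\mathcal R}+2H_a\mathcal R=k_\perp^2C-k_\parallel^2A+(2H_ak_\parallel^2+H_ck_\perp^2)\phi-2hW,\tag{20a}$$

$$\dot{\mathcal K}+2H_a\mathcal K=\Sigma\mathcal R+k_\parallel^2A-k_\perp^2C+H_ak_\perp^2\phi-(h+B^2)U+hW .\tag{20b}$$

## 6 Gauge modes

The variables (14), together with $\mathcal K$ and $\mathcal R$, are invariant under spatial coordinate changes. For $A$ and $C$ this holds because $K^i{}_j$ changes by a commutator with a diagonal matrix. A change of slicing $t\to t+T$ gives

$$\phi\to\phi-\dot T,\qquad \Delta\to\Delta+\theta T,\qquad b\to b+2H_aT,$$

$$U+W\to U+W-k^2T,\qquad A+C\to A+C+(k^2-\dot\theta)T .\tag{21}$$

The Raychaudhuri equation gives $\dot\theta<0$. There is thus exactly one slicing with $A+C=0$, the uniform expansion slicing of Bardeen [21]. No gauge mode survives in it, so our variables evaluated there are gauge invariant. They obey (17a), (17b) and

$$\dot\Delta=-\theta\phi-U-W,\tag{22a}$$

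$$\dot b=-2H_a\phi+C-U,\tag{22b}$$

$$\dot C=-\theta C-\mathcal R+(\dot H_c-k_\parallel^2)\phi+\tfrac12(1-v_S^2)h\Delta-B^2b,\tag{22c}$$

$$\dot{\mathcal R}=-2H_a\mathcal R+k^2C+(2H_ak_\parallel^2+H_ck_\perp^2)\phi-2hW .\tag{22d}$$

The lapse and the transverse curvature follow algebraically:

$$(k^2-\dot\theta)\phi=2\Sigma C-\tfrac12(1+3v_S^2)h\Delta-B^2b,\tag{23a}$$

$$\mathcal K=h\Delta+B^2b-\mathcal R-\Sigma C .\tag{23b}$$

For an oblique mode the initial values of $\Delta,b,U,W,C,\mathcal R$ are free. To see this, set $\psi_1=\sigma=0$ initially and solve (23b) and (15) for $\psi_2,\psi_3$. Then solve (19) for $\dot\sigma$ and $\delta K^2{}_2$, the condition $A=-C$ for $\delta K^1{}_1$, and $D_iB^i=0$ for $\delta B^1$. All constraints now hold, and the evolution equations propagate them.

If $k_3=0$, then $W=0$ and five values are free. The case $k_1=0$ is treated in section 7.3.

## 7 Analytical solutions

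### 7.1 Large scales

We first set $k_\perp=k_\parallel=0$ in the coefficients of the system, and estimate the error afterwards. Equations (17b) and (20a) integrate at once:

$$c^2VhW=W_0,\qquad a^2\mathcal R=\mathcal R_0-2W_0\int_{t_0}^t\frac{dt'}{c^3}.\tag{24a}$$

Now consider $a^2V[(h+B^2)U-hW-\Sigma\mathcal R]$. By (17a), (24a) and the last of (5), the derivatives of its three terms are

$$a^2VB^2\mathcal R,\qquad -2\Sigma W_0a^2/c^2,\qquad -a^2VB^2\mathcal R+2\Sigma W_0a^2/c^2 .$$

They sum to zero. Together with (20b) this gives

$$a^2V\,[(h+B^2)U-hW-\Sigma\mathcal R]=U_0,\qquad a^2\mathcal K=\mathcal K_0-U_0\int_{t_0}^t\frac{dt'}{V}.\tag{24b}$$

These four integrals hold for any barotropic fluid and any field strength.

Let $w\in[0,1)$ be constant. Eliminating $\Delta$ with (23b) leaves two equations for $(b,C)$, with sources known from (24). Their homogeneous part is the linearization of the background equations. Rescaling time in the background and restoring $A+C=0$ with (21) gives one of its solutions:

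$$\Delta=\frac2{1+w}+\frac{\theta^2}{\dot\theta},\qquad b=1+\frac{2H_a\theta}{\dot\theta},\qquad C=H_c-\frac{\dot H_c\theta}{\dot\theta}.\tag{25}$$

Reduction of order and variation of constants then yield the general solution by quadratures. The solution (25) is trivial only on a self-similar background, where the equations are of Euler type.

To extract the growth, put $Z=(\Delta,b,tU,tW,tC,t^2\mathcal R)$. By section 4, $t\dot Z=\mathsf F(t)Z$ with $\mathsf F(t)\to\mathsf F_\infty$. Define

$$g(t)=\frac{t^2}{a^2}\left(1+\int_{t_0}^t\frac{dt'}{c^3}\right),\qquad \lambda=\lim_{t\to\infty}\frac{t\dot g}{g}>0 .\tag{26}$$

The integral of $1/V$ always converges, because $V\sim t^{1+n}$. The integral of $c^{-3}$ converges exactly when $w<1/2$. By (24), each of $tU$, $tW$, $t^2\mathcal R$ and $t^2\mathcal K$, divided by $g$, has a finite limit.

The homogeneous system for $(b,tC)$ has no limiting exponent with positive real part. For $w\le1/3$ we have $t\Sigma\to0$ and $t^2B^2\to0$, so its exponents are $0$ and $-n$. For $w>1/3$ they are half the eigenvalues of the linearization of (6) at (7), namely the roots of

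$$x^2+nx+\frac{n(1-4n^2)}{2(1+n)}=0 .\tag{27}$$

Hence $(b,tC)/g$ obeys, in the time $\ln t$, a linear system with a stable limiting matrix and a convergent source, so it converges. Thus $Z/g\to Z_\infty$, and the equation for $Z/g$ forces $\mathsf F_\infty Z_\infty=\lambda Z_\infty$.

We must check that the density component of $Z_\infty$ does not vanish for all data. For $w\le1/3$, equation (23b) shows that it is a positive multiple of $\lim a^2(\mathcal K+\mathcal R)$, which is arbitrary.

For $w>1/3$ we work with the limiting values, setting $t=1$ in (11). By (24) we can choose the constants so that in the limit $\mathcal K=0$, $\mathcal R=1$ and $W\le0$. Then $(h+B^2)U=\Sigma+hW$ with $0<\Sigma<h$, so $U+W<1$. Suppose that $\Delta=0$. Equations (23) give $B^2b=1+\Sigma C$ and $\theta\phi=\Sigma C-1$, and (22c) becomes

$$(\lambda+n+\Sigma+n\Sigma/\theta)\,C=n/\theta-2<0 .$$

Thus $C<0$ and $\theta\phi<-1$. Now (22a) gives $U+W>1$, a contradiction.

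Finally we restore $k$. For $kt\le1$ the true matrix differs from $\mathsf F$ by $O(k^2t^2)$. The eigenvalues of $\mathsf F_\infty$ are the two homogeneous exponents and the limiting exponents of $t^2/a^2$ (twice), $t^3/(a^2c^3)$ and $t^3/(a^2V)$. All have real part at most $\lambda$. The propagator of $\mathsf F$ from $t'$ to $t$ is therefore $O((t/t')^{\epsilon})\,g(t)/g(t')$ for every $\epsilon>0$.

The limits of $tH_a$ and $tH_c$ are at most $2/3$, so $k(t')^2t'^2\le\mathrm{const}\cdot k(t)^2t^2(t'/t)^{1/2}$. Variation of constants then bounds the change in $Z/g$ by $\mathrm{const}\cdot k^2t^2\sup_{t'\le t}|Z|/g$. For small $kt$ the same inequality bounds this supremum in terms of the initial data. We conclude that, outside the horizon,

$$\Delta=g(t)\,\big[\Delta_{\rm grow}+o(1)+O(k^2t^2)\big].\tag{28}$$

Here $\Delta_{\rm grow}$ is a nonzero linear function of $Z(t_0)$, the $o(1)$ term is independent of $k$, and

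$$g\sim\begin{cases}t^{2(1+3w)/(3(1+w))}, & 0\le w<1/3,\\ t/\sqrt{\ln t}, & w=1/3,\\ t, & 1/3<w<1/2,\\ t\ln t, & w=1/2,\\ t^{(5w-1)/(1+w)}, & 1/2<w<1 .\end{cases}\tag{29}$$

To compare with [7], we insert their first order radiation background, $a\propto t^{1/2+v_A^2}$ and $c\propto t^{1/2-2v_A^2}$, into the modes (24):

$$\frac{t^2}{a^2}\propto t^{1-2v_A^2},\qquad \frac{t^3}{a^2V}\propto t^{1/2-2v_A^2},\qquad \frac{t^3}{a^2c^3}\propto t^{1/2+4v_A^2}.\tag{30}$$

These are precisely the three non-gauge exponents found there. Their synchronous gauge is reached from ours with $\dot T=\phi$. For radiation $\phi\simeq-2\Delta/3$ in the growing mode, so this only halves the coefficient in (28).

The curvature along the field, which was prescribed in [6], is here determined by (24a). For radiation it affects the coefficient of the growing mode but not its time dependence.

Without a field, the first line of (29) holds for all $w$. The field therefore slows the growth for $1/3\le w<5/9$ and accelerates it for $w>5/9$.

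### 7.2 Fluids with pressure at small scales

Let $0<w<1$ and fix an oblique mode. Since $kt\to\infty$, the mode eventually enters the horizon. Put $\beta^2=B^2/h$ and let $c_A=\beta/\sqrt{1+\beta^2}$ be the relativistic Alfvén speed. Define

$$\mathbf q=\Big(v_S\Delta,\ \frac{\beta b}{s}\Big),\qquad \mathbf y=\mathsf r\,(U,W),\qquad \mathbf z=\Big(\frac{\mathcal R}{kk_\perp},\ \frac{C}{k_\perp}\Big),\tag{31}$$

where $\mathsf r=\mathrm{diag}(\sqrt{1+\beta^2}/k_\perp,\ 1/k_\parallel)$.

In the next equations, dots stand for linear terms in $(\mathbf q,\mathbf y,\mathbf z)$ with coefficients $O(1/k_\perp t^2)=O(t^{-1-\epsilon})$. Equation (23a) reads $k\phi=2\Sigma sz_2+\dots$, and (17), (22) become

$$\begin{aligned}
\dot{\mathbf q}&=-k\mathsf M\mathbf y+\mathsf G_q\mathbf q+k\beta z_2\,(0,1)+\dots,\\
\dot{\mathbf y}&=k\mathsf M^{T}\mathbf q+\mathsf G_y\mathbf y+k\beta c_Az_1\,(1,0)+2\Sigma sz_2\,(s\sqrt{1+\beta^2},\,\mu)+\dots,\\
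\dot z_1&=kz_2-(H_a+\dot k/k)z_1+\dots,\\
\dot z_2&=-kz_1+(H_a-\theta-2\mu^2\Sigma)z_2+\dots,
\end{aligned}\tag{32}$$

with

$$\mathsf M=\begin{pmatrix}v_Ss/\sqrt{1+\beta^2}&v_S\mu\\ c_A&0\end{pmatrix},\qquad \mathsf G_q=\mathrm{diag}\Big(0,\ \frac{d}{dt}\ln\frac\beta s\Big),\qquad \mathsf G_y=-\frac d{dt}\ln(Vh\,\mathsf r).$$

The singular values of $\mathsf M$ are the fast and slow magnetosonic speeds:

$$v_+^2+v_-^2=v_S^2+c_A^2-s^2v_S^2c_A^2,\qquad v_+v_-=\mu v_Sc_A .\tag{33}$$

Let $P_\pm$ and $Q_\pm$ be unit vectors with $\mathsf MQ_\pm=v_\pm P_\pm$ and $\mathsf M^TP_\pm=v_\pm Q_\pm$.

For $w\le1/3$ we have $c_A\to0$. For $w>1/3$ we have $s\to0$ and, by (11), $\lim c_A^2<1/8<v_S^2$. In both cases $\mathsf M$ tends to a matrix whose largest singular value is simple and equal to $v_S$. At late times the singular vectors are therefore smooth functions of $(\beta,s,\mu)$, and $P_+\to(1,0)$.

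The combinations $P_\pm\cdot\mathbf q+iQ_\pm\cdot\mathbf y$ and $z_1-iz_2$ have frequencies $kv_\pm$ and $k$. Replacing $i$ by $-i$ gives the opposite frequencies. All differences between these six frequencies exceed $t^{\epsilon-1}$ at late times. Indeed $tkv_-\sim t^{2w/(1+w)}$ in all three cases (9)–(11), and the differences other than $2kv_-$ are of order $k$.

The terms of order $k$ by which $\mathbf z$ drives the fluid are nonresonant, because $v_S<1$. We remove them by adding bounded multiples of $\mathbf z$ to the fluid amplitudes. The fluid enters the equations for $\mathbf z$ only through the dots, so this step leaves the diagonal coefficients of order $1/t$ unchanged.

For the fluid waves these coefficients are $\frac12(P_\pm\cdot\mathsf G_qP_\pm+Q_\pm\cdot\mathsf G_yQ_\pm)$. To evaluate them, note that

$$k\mathsf M\mathsf r=\begin{pmatrix}v_S&v_S\\ \beta/s&0\end{pmatrix},\qquad\text{so that}\qquad \frac{d}{dt}(k\mathsf M\mathsf r)=\mathsf G_q\,k\mathsf M\mathsf r .$$

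We multiply the last identity by $P_\pm^T$ on the left and by $\mathsf r^{-1}Q_\pm$ on the right. Since $P_\pm\cdot\dot{\mathsf M}Q_\pm=\dot v_\pm$, we get

$$P_\pm\cdot\mathsf G_qP_\pm+Q_\pm\cdot\mathsf G_yQ_\pm=\frac d{dt}\ln\frac{kv_\pm}{Vh}.\tag{34}$$

For $\mathbf z$ we use $\dot s/s=-\mu^2\Sigma$. The two diagonal terms in (32) then sum to $d\ln(s^2/kV)/dt$.

The system now has the form treated in appendix A, and the required derivative bounds follow from section 4. It has a basis of six solutions, two for each wave, whose amplitudes are, up to factors $1+o(1)$,

$$\text{fast: }\sqrt{\frac{kv_+}{Vh}},\qquad \text{slow: }\sqrt{\frac{kv_-}{Vh}},\qquad \text{gravitational: }\frac{s}{\sqrt{kV}} .\tag{35}$$

This is conservation of wave action, familiar from magnetohydrodynamics without gravity [22], here established for the self-gravitating system.

The slow amplitude is at most the fast one, and its share in $\Delta$ tends to zero because $P_+\to(1,0)$. The gravitational amplitude is smaller than the fast one by a factor $O(1/kt)$. Hence

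$$\Delta=\sqrt{\frac{k}{\rho V}}\;\big[\Delta_1\cos\Phi+\Delta_2\sin\Phi+o(1)\big],\qquad \Phi=\int kv_+\,dt ,\tag{36}$$

where the linear map from the initial data to $(\Delta_1,\Delta_2)$ is onto. For $k_3\neq0$, equations (9)–(11) give

$$\sqrt{\frac{k}{\rho V}}\sim\begin{cases}t^{(3w-1)/(3(1+w))}, & 0<w<1/3,\\ (\ln t)^{1/4}, & w=1/3,\\ t^{(3w-1)/(2(1+w))}, & 1/3<w<1 .\end{cases}\tag{37}$$

For $k_3=0$ the same argument applies after deleting $y_2$ and the second column of $\mathsf M$. Now $v_+^2=(w+\beta^2)/(1+\beta^2)$ and $P_+$ is parallel to $(v_S,\beta)$. The slow pair becomes a single mode of zero frequency, with amplitude $\beta/\sqrt{w+\beta^2}$. It contributes $O(\beta^2)$ to $\Delta$, which is negligible against the fast wave. So (36) still holds, with the last two lines of (37) replaced by $(\ln t)^{-1/8}$ and $t^{(3w-1)/(4(1+w))}$.

In FRW the first line of (37) holds for all $w$, so radiation sound waves have constant amplitude. With any nonzero uniform field they generically grow without bound. For stiffer fluids the field multiplies the FRW exponent by $3/2$.

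Isotropic treatments such as [2] cannot detect this effect. On the first order radiation background of [7], the amplitude in (36) is $t^{(3\mu^2-1)v_A^2/2}$, whose exponent averages to zero over directions. Over long times, however, $a/c$ diverges and every oblique wave vector turns towards the field.

The instability is not an artefact of the slicing. The gauge invariant density of [2,7] is proportional to $\Delta+\theta(U+W)/k^2$, and the second term is $O(1/kt)$ relative to the amplitude (36).

Nor is it limited to plane waves. For radiation $Q_+\to(0,1)$, so the velocity along the field oscillates in quadrature with $v_S\Delta$, with the same amplitude. Suppose that $(\Delta_1,\Delta_2)\ne0$ on a set of wave vectors of positive measure. By Plancherel's theorem and Fatou's lemma, the joint $L^2$ norm of the density contrast and the velocity, in comoving coordinates, then grows at least like $(\ln t)^{1/4}$.

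### 7.3 Propagation along the field

If $k_1=0$, then $U=\mathcal K=\sigma=0$, and $D_iB^i=0$ gives $b=-\psi_1-\psi_2$. Here it is convenient to choose the slicing $b=0$, in which $\mathcal R=0$.

Put $W=k^2u$ and $f=h/2H_a$. Equations (16), (19b) and (18a) give in turn $A=-2H_a\phi$, $\phi=fu$ and $C=f\Delta+(H_a+H_c)\phi$. The first of (16) and (17b) become

$$\dot\Delta=-f\Delta-\big[k^2+(H_a+2H_c)f\big]u,\qquad \dot u=(v_S^2\theta+f)u+v_S^2\Delta .\tag{38}$$

For $0<w<1$ we apply appendix A to $(v_S\Delta,ku)$. The frequencies are $\pm kv_S$, and the diagonal terms sum to $w\theta-H_c=d\ln(k/Vh)/dt$. By (21), returning to uniform expansion changes $\Delta$ by $O(1/k^2t^2)$ times its amplitude. So (36) and (37) also hold along the field, with $v_+=v_S$.

On the self-similar background of section 4.2, the system (38) gives $w\Delta=\dot u-3u/2t$ and

$$\ddot u-\frac{1-n}{t}\dot u+\left[wk^2+\frac{3-6n+w(1+2n)(1+4n)}{4t^2}\right]u=0 .$$

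Since $k\propto t^{-n}$, the solution at all wavelengths is

$$u=t^{1-n/2}\,\mathcal C_\nu\!\left(\frac{v_Skt}{1-n}\right),\qquad \nu^2=\frac{n(9n^2+n-2)}{4(1+n)(1-n)^2},\tag{39}$$

where $\mathcal C_\nu$ is any solution of Bessel's equation of order $\nu$.

This provides a check on both previous subsections. For $kt\ll1$ the exponents of $\Delta$ are $-n/2\pm(1-n)\nu$, which are the roots of (27). For $kt\gg1$ its amplitude is $t^{1/2-n}$, which is the last line of (37).

### 7.4 Matter dominated universe at small scales

We take the gas of section 4.3 and any nonzero wave vector. The limits

$$\Lambda_A^2=\lim v_A^2k^2t^2>0,\qquad \Lambda_S^2=\lim v_S^2k^2t^2$$

exist and are approached at a power rate. We have $\Lambda_S=0$ unless $\Gamma=4/3$. The direction converges in the same way, and $\mu$ now denotes its limit. Put $\eta=2/3-\Lambda_S^2$.

We use the variables $\Delta$, $tU$, $tW$ and

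$$\zeta_1=\mathcal R/k^2,\qquad \zeta_2=C/k,\qquad \tilde b=b-\zeta_1 .$$

The last definition cancels the large term $C$ in (22b). Dots now denote linear terms with coefficients $O(t^{-\epsilon})$. By (12) we have $t^2\Sigma k=O(t^{-1/3})$, so (23a) gives $k^2t^2\phi=-\frac23\Delta+\dots$. The system becomes

$$\begin{aligned}
t\dot\Delta&=-tU-tW+\dots,\qquad t\,\frac{d\tilde b}{dt}=-tU+\dots,\\
t\frac{d(tU)}{dt}&=-\tfrac13tU-(1-\mu^2)\eta\Delta+2\Lambda_A^2(\tilde b+2\zeta_1)+\dots,\\
t\frac{d(tW)}{dt}&=-\tfrac13tW-\mu^2\eta\Delta+\dots,\\
t\dot\zeta_1&=kt\,\zeta_2+\dots,\qquad t\dot\zeta_2=-kt\,\zeta_1-\tfrac43\zeta_2+\dots
\end{aligned}\tag{40}$$

Appendix A applies with frequencies $(0,0,0,0,k,-k)$ and removes the coupling to $\zeta_1$. Two solutions are gravitational waves, proportional to $t^{-2/3}\exp(\pm i\int k\,dt)$. The other four behave as $t^x$, with possible logarithmic factors when exponents coincide. Writing $\chi=x(x+\frac13)$, they satisfy

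$$\chi\Delta=\eta\Delta-2\Lambda_A^2\tilde b,\qquad \chi\tilde b=(1-\mu^2)\eta\Delta-2\Lambda_A^2\tilde b .$$

Hence

$$x=\frac{-1\pm\sqrt{1+36\chi}}6,\qquad \chi^2+(2\Lambda_A^2-\eta)\chi-2\mu^2\Lambda_A^2\eta=0 .\tag{41}$$

Both roots $\chi$ are real. A positive exponent exists exactly when

$$\mu>0\ \text{ and }\ \Lambda_S^2<\tfrac23,\qquad\text{or}\qquad \mu=0\ \text{ and }\ \Lambda_S^2+2\Lambda_A^2<\tfrac23 .\tag{42}$$

The corresponding mode has $\Delta\neq0$, since $\Delta=0$ would force $\tilde b=U=W=0$. Exactly along or across the field, only the solutions allowed by sections 6 and 7.3 are physical.

The exponents (41) and the conditions (42) are those of [5,7]. They were obtained there from Newtonian or truncated equations, with a sound speed assigned separately from the background. Our derivation shows that they are the exact late time exponents of the linearized Einstein–magnetohydrodynamic equations, including gravitational waves. An early phase of strong field or strong shear affects them only through the limits $\Lambda_A$, $\Lambda_S$ and $\mu$.

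## 8 Conclusion

We have determined the growth of density perturbations in the axisymmetric magnetized Bianchi I model, outside and inside the horizon, without expanding in the field. Using the curvatures along and across the field as variables gives six gauge invariant equations, with four exact integrals at large scales.

In the matter era the weak field exponents of [5,7] are exact. In the radiation era the mode $t^{1-2v_A^2}$ is the beginning of the law $t/\sqrt{\ln t}$, and sound waves grow like $(\ln t)^{1/4}$. For stiffer fluids an arbitrarily small initial field changes the exponents by finite amounts, with a further transition at $w=1/2$.

These results concern a single ideal fluid at linear order, with no dissipation or free streaming particles. For fields allowed by [1], $v_A^2\ln t$ stays small throughout the actual radiation era, so the acoustic growth there is only a slight direction dependent drift. We have not found a closed form for oblique modes during horizon crossing, although (17) and (22) remain exact in that range.

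## Appendix A: Asymptotic integration

We use Levinson's theorem in the following form [23]. Let $\dot Z=[\mathrm{diag}(\lambda_j(t))+\mathsf R(t)]Z$, with $\mathsf R$ integrable on $[t_0,\infty)$. Suppose that, for each pair $j,l$, the integral $\int_{t'}^t\mathrm{Re}(\lambda_j-\lambda_l)$ is either bounded above or bounded below on $t\ge t'\ge t_0$. Then there is a basis of solutions

$$Z_j=\big(\mathbf e_j+o(1)\big)\exp\int^t\lambda_j ,$$

where the $\mathbf e_j$ are the coordinate vectors.

The systems of sections 7.2–7.4 have the form

$$\dot Z=(i\Omega+\mathsf G+\mathsf R)Z,\qquad \mathsf G=O(t^{-1}),\quad \dot{\mathsf G}=O(t^{-2}),\quad \mathsf R=O(t^{-1-\epsilon}),$$

with $\Omega=\mathrm{diag}(\omega_j)$ real. Each difference $\omega_j-\omega_l$ either vanishes identically, or has modulus at least $t^{\epsilon-1}$ and logarithmic derivative $O(1/t)$.

Following a standard method [23], set $\Theta_{jl}=i\mathsf G_{jl}/(\omega_j-\omega_l)$ for distinct frequencies and $\Theta_{jl}=0$ otherwise. Then $\Theta=O(t^{-\epsilon})$ and $\dot\Theta=O(t^{-1-\epsilon})$. Moreover $i[\Omega,\Theta]+\mathsf G=\mathsf G_0$, the part of $\mathsf G$ that connects equal frequencies. The substitution $Z=(1+\Theta)\tilde Z$ gives

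$$\frac{d\tilde Z}{dt}=\big[i\Omega+\mathsf G_0+O(t^{-1-\epsilon})\big]\tilde Z .$$

In sections 7.2 and 7.3 the matrix $\mathsf G_0$ is diagonal. Each amplitude $\exp\int\mathsf G_{jj}$ is asymptotic to a constant times a power of $t$ times a power of $\ln t$. The ratio of any two is thus asymptotic to an eventually monotone function, and Levinson's hypothesis holds.

In section 7.4 the matrix $t\mathsf G_0$ is constant and commutes with $\Omega$. We put it in Jordan form and remove its nilpotent part $\mathsf N$ by the substitution $\tilde Z=t^{\mathsf N}\hat Z$. This multiplies the remainder by at most a power of $\ln t$, so it stays integrable, and the theorem applies again.
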